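\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newcommand{\CMM}{\mathsf{CMM}}
\newcommand{\FC}{\mathsf{FC}}
\newcommand{\CGpub}{\mathsf{CG}^{\mathrm{pub}}}
\newcommand{\CGstar}{\mathsf{CG}^{*}}
\newcommand{\CGns}{\mathsf{CG}^{\mathrm{ns}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Certificate Games and the Classical Adversary Bound:\\ A One-Step Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty, G\'al, G\"o\"os, Laplante, Mittal and Sunny showed that for every Boolean function, total or partial, certificate game complexity with public coins, with shared entanglement and with non-signaling strategies is within a constant factor of the classical adversary bound. Their upper bound is a reduction to the correlated sampling lemma.

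We give a shorter, self-contained proof with the same factor of $2$. We take an optimal public coin strategy and make one random change to it. The change cannot be an improvement, and a union bound turns this observation into the theorem. No sampling protocol has to be constructed or analyzed.
\end{abstract}

\section{Introduction}

A query algorithm for a Boolean function $f$ can tell a $0$-input from a $1$-input only by reading a position where they differ. Finding such a position is the Karchmer--Wigderson problem of $f$~\cite{KW90}. Chakraborty et al.~\cite{CGGLMS} asked how often two players can solve this problem if they may not communicate.

\begin{definition}[Certificate game~\cite{CGGLMS}]
Let $f$ be a (possibly partial) Boolean function on $n$ bits. Alice holds $x\in f^{-1}(0)$ and Bob holds $y\in f^{-1}(1)$. Without exchanging messages, each names an index in $[n]$. They win if they name the same index $i$ and $x_i\neq y_i$.
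\end{definition}

The complexity of the game is the reciprocal of the best worst-case winning probability. It is written $\CGpub(f)$ when the players have public coins, $\CGstar(f)$ when they share entanglement, and $\CGns(f)$ when any non-signaling strategy is allowed. The main theorem of~\cite{CGGLMS}, Theorem~7.1 there, says that all three are $\Theta(\CMM(f))$. Here $\CMM$ is the classical adversary bound, a lower bound on randomized query complexity~\cite{Aar06,LM08,AKPV}.

\subsection{Earlier proofs}

The inequality $\CMM\leq\CGns$ has a proof of a few lines~\cite[Theorem~6.2]{CGGLMS}, which we keep. The substance of the theorem is $\CGpub=O(\CMM)$. In~\cite{CGGLMS} this is proved by moving the adversary distributions from $[n]$ to $[n]\times\{0,1\}$, rewriting the adversary objective as a total variation distance, and applying correlated sampling. The form of that lemma quoted from~\cite{RY20} does not cover distances close to $1$, so the bound needed is obtained by inspecting its protocol. That paper also reports independent proofs of two weaker statements: $\CGns=O(\CMM)$, and $\CGpub=O(\FC)$ for total functions, where $\FC$ is fractional certificate complexity.

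A complete proof along these lines has to include a sampler, and there are two standard choices. The first is due to Kleinberg and Tardos~\cite{KT02} and Holenstein~\cite{Hol09}, and is a weighted form of Broder's MinHash~\cite{Bro97}. The players read an infinite shared sequence of proposals, and each stops at the first one that he or she accepts. One shows that they stop almost surely and then conditions on the first acceptance. The second sampler is a race between exponential clocks, analyzed through the law of a minimum of exponential variables~\cite{AS19,DMS24}. Short treatments are in~\cite{BGH20,DMS24}. The passage through total variation distance can be skipped by bounding the agreement probability index by index, but the analysis of the sampler remains.

\subsection{Our results}

We prove the theorem of~\cite{CGGLMS} from the definitions, with the constants that their proof gives.

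\begin{theorem}\label{thm:main}
For any (possibly partial) Boolean function $f$,
\[
\CMM(f)\leq\CGns(f)\leq\CGstar(f)\leq\CGpub(f)\leq 2\,\CMM(f).
\]
\end{theorem}

\paragraph{Upper bound with public coins:}
Our contribution is the proof of the last inequality (Theorem~\ref{thm:upper}). It uses one random index, one random threshold and a union bound. It needs no reduction, stopping time or exponential variable, and the distribution of a player's output is never computed.

\paragraph{Refinements:}
Section~\ref{sec:further} is not needed for Theorem~\ref{thm:main}. There we sharpen the last bound to $2\,\CMM(f)-1$ and give a function on four bits that attains it. Since our proof starts from an optimal strategy that it does not describe, we also give an explicit one-round strategy with a larger constant.

\section{Certificate game complexity}

We assume that $f$ takes both values, since otherwise there is no game. The letter $x$ ranges over $f^{-1}(0)$, the letter $y$ over $f^{-1}(1)$, and $z$ over their union.

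A strategy determines, for each pair $x,y$, a distribution $q(a,b\mid x,y)$ on the outputs $(a,b)\in[n]^2$. Its \emph{value} is its worst-case winning probability
\[
\min_{x,y}\ \sum_{i:\,x_i\neq y_i}q(i,i\mid x,y).
\]

\begin{definition}[The three models]
The measures $\CGpub(f)$, $\CGstar(f)$ and $\CGns(f)$ are the reciprocals of the supremum of the value over the following three classes, respectively.
\begin{itemize}
\item A \emph{public coin} strategy is a distribution $\pi$ over pairs of maps $A\colon f^{-1}(0)\to[n]$ and $B\colon f^{-1}(1)\to[n]$. The outputs are $A(x)$ and $B(y)$.
\item A \emph{shared entanglement} strategy consists of a bipartite state $|\psi\rangle$ and projective measurements $\{P_{x,a}\}_a$ and $\{Q_{y,b}\}_b$, with $q(a,b\mid x,y)=\langle\psi|P_{x,a}\otimes Q_{y,b}|\psi\rangle$.
\item A strategy is \emph{non-signaling} if $\sum_b q(a,b\mid x,y)$ does not depend on $y$ and $\sum_a q(a,b\mid x,y)$ does not depend on $x$.
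\end{itemize}
\end{definition}

\begin{definition}[Classical adversary bound]\label{def:cmm}
With $p$ ranging over all assignments of a probability distribution $p_z$ on $[n]$ to each input $z$,
\[
\frac{1}{\CMM(f)}=\max_p\ \min_{x,y}\ \sum_{i:\,x_i\neq y_i}\min\{p_x(i),p_y(i)\}.
\]
\end{definition}

An optimal $p$ and an optimal public coin strategy both exist, since each maximizes a continuous function on a compact set. A uniformly random index shows that both optima are at least $1/n$.

\begin{proposition}\label{prop:hierarchy}
For any (possibly partial) Boolean function $f$, $\CGns(f)\leq\CGstar(f)\leq\CGpub(f)$.
\end{proposition}

\begin{proof}
To simulate public coins, the players share $\sum_{A,B}\sqrt{\pi(A,B)}\,|A,B\rangle|A,B\rangle$ and measure in the standard basis. Shared entanglement strategies are non-signaling because $\sum_aP_{x,a}$ and $\sum_bQ_{y,b}$ are identity operators.
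\end{proof}

\section{Overview of our technique}

The adversary distributions give the players a way to coordinate, though only rarely. They draw a common index $i$ and threshold $t$, and a player with input $z$ switches to the answer $i$ if $t<p_z(i)$. Suppose that they do this on top of a strategy of value $\omega$. The switch disturbs that strategy with probability at most $2/n$, which lowers its guarantee by at most $2\omega/n$. It also creates a win with probability at least $1/(n\,\CMM(f))$. If the strategy was optimal, the gain cannot exceed the loss, and $n$ cancels.

The two ingredients have precedents. The switch is a single round of the sampler of~\cite{KT02,Hol09}, and repeating it indefinitely would rebuild that sampler. Comparing an optimum with a modification that moves some variables to one common label is the expansion move argument of Boykov, Veksler and Zabih~\cite{BVZ01}. Lang, Sontag and Vijayaraghavan~\cite{LSV20} use such a move with a random label and threshold in their study of Potts models. Our observation is that in a certificate game the optimality of the strategy can replace the repetition and all of its analysis. This is possible because the game, unlike correlated sampling, does not prescribe the distribution of either output.

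\section{Lower bound on non-signaling certificate games}

The statement and argument in this section are from~\cite{CGGLMS}.

\begin{theorem}\label{thm:lower}
For any (possibly partial) Boolean function $f$, $\CMM(f)\leq\CGns(f)$.
\end{theorem}

\begin{proof}
In a non-signaling strategy $q$, Alice's output has a distribution $p_x$ that depends only on $x$, and Bob's has a distribution $p_y$ that depends only on $y$. Since $q(i,i\mid x,y)\leq\min\{p_x(i),p_y(i)\}$, Definition~\ref{def:cmm} shows that the value of $q$ is at most $1/\CMM(f)$.
\end{proof}

\section{Upper bound on public coin certificate games}

\begin{theorem}\label{thm:upper}
For any (possibly partial) Boolean function $f$, $\CGpub(f)\leq2\,\CMM(f)$.
\end{theorem}

\begin{proof}
Let $p$ attain $\delta=1/\CMM(f)$, and let $S$ be an optimal public coin strategy, with value $\omega=1/\CGpub(f)$. Define a public coin strategy $S'$ as follows.

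\begin{tcolorbox}
\begin{enumerate}
\item The players draw a shared uniform pair $(i,t)\in[n]\times[0,1)$, independent of the coins of $S$.
\item A player with input $z$ \emph{switches} and outputs $i$ if $t<p_z(i)$. Otherwise that player follows $S$.
\end{enumerate}
\end{tcolorbox}

Fix $x,y$. Each player switches with probability $\frac1n\sum_ip_z(i)=\frac1n$. So with probability at least $1-\frac2n$ neither switches, and in that case they win with probability at least $\omega$. They also win if both switch and $x_i\neq y_i$, which has probability $\frac1n\sum_{i:\,x_i\neq y_i}\min\{p_x(i),p_y(i)\}\geq\frac\delta n$. These two cases are disjoint, and the value of $S'$ is at most $\omega$ because $S$ is optimal. Hence
\begin{equation}\label{eq:step}
\omega\ \geq\ \Bigl(1-\frac2n\Bigr)\omega+\frac\delta n,
\end{equation}
that is, $2\omega\geq\delta$.
\end{proof}

Proposition~\ref{prop:hierarchy} and Theorems~\ref{thm:lower} and~\ref{thm:upper} together prove Theorem~\ref{thm:main}.

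\section{Further relations between the measures}\label{sec:further}

\subsection{A sharper bound and a function that attains it}

Inclusion--exclusion in place of the union bound gives a slightly better inequality. It also follows from the reduction of~\cite{CGGLMS} combined with the sharp form of correlated sampling~\cite{BGH20}. The example below adapts the distributions used in~\cite{KT02,BGH20,DMS24} to show that this form is optimal.

\begin{proposition}
For any (possibly partial) Boolean function $f$, $\CGpub(f)\leq2\,\CMM(f)-1$. There is a partial function $g$ on four bits with $\CMM(g)=3/2$ and $\CGpub(g)=2$.
\end{proposition}

\begin{proof}
In the proof of Theorem~\ref{thm:upper}, both players switch with probability at least $\delta/n$, so neither switches with probability at least $1-(2-\delta)/n$. Using this in~\eqref{eq:step} gives $(2-\delta)\omega\geq\delta$, which is the first claim.

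For $j\in[4]$, let $x^j$ have its only $1$ in position $j$ and let $y^j$ be its complement. Define $g(x^j)=0$ and $g(y^j)=1$. For $j\neq k$, the inputs $x^j$ and $y^k$ differ exactly outside $\{j,k\}$. Taking $p_{x^j}$ and $p_{y^j}$ uniform on $[4]\setminus\{j\}$ therefore gives $\CMM(g)\leq3/2$.

Fix a deterministic strategy. Form a graph on the eight inputs whose edges are the pairs $(x^j,y^k)$ with $j\neq k$ on which it wins. All vertices of a component have the same output $i$, so the edges of that component lie in the $6$-cycle $\{(x^j,y^k): i,j,k\text{ distinct}\}$. If some component is a whole cycle, the remaining vertices $x^i,y^i$ are not adjacent, and the graph has six edges. Otherwise the graph is a forest with at least two components, and has at most six edges. Thus every deterministic strategy wins on at most half of these twelve pairs. By averaging, $2\leq\CGpub(g)\leq2\,\CMM(g)-1\leq2$.
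\end{proof}

\noindent\textbf{Open Problem:} What is the smallest $c$ such that $\CGpub(f)\leq c\cdot\CMM(f)$ for all $f$? The proposition gives $4/3\leq c\leq2$.

\subsection{An explicit strategy}

If the constant does not matter, the optimal strategy can be avoided as well, which gives a second proof of $\CGpub=O(\CMM)$. We combine coordinated threshold sampling (see, for example,~\cite{Tho15}) with the idea of isolating one index, which~\cite{CGGLMS} use to bound $\CGpub$ by certificate complexity.

\begin{proposition}
Let $p$ attain $\CMM(f)$, and let the players share independent uniform numbers $t_1,\dots,t_n\in[0,4]$. On input $z$, a player outputs the least $i$ with $t_i<p_z(i)$, or $1$ if there is none. This strategy has value at least $1/(8\,\CMM(f))$.
\end{proposition}

\begin{proof}
Fix $x,y$ and $i$. Both players output $i$ if $t_i<\min\{p_x(i),p_y(i)\}$ and no $j\neq i$ has $t_j<p_x(j)$ or $t_j<p_y(j)$. The first event has probability $\frac14\min\{p_x(i),p_y(i)\}$. The second is independent of it and has probability at least $1-\frac14-\frac14$. Summing the product over all $i$ with $x_i\neq y_i$ gives the claim.
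\end{proof}

\end{document}
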